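# Orbital Wigner transport at all times: an area law for the error in multiband systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport equations for electrons in crystals come from gradient expansions whose neglected terms grow with time. The orbital Wigner equation of Mitscherling *et al.* was accordingly proposed for times comparable to the length $l$ over which the initial state varies. We show that a first-order equation of the same form holds for all times, once its velocity matrix is replaced by the conserved part of that matrix. For every finite-range, noninteracting, static or periodically driven lattice Hamiltonian in $d$ dimensions, we prove that the absolute error in the charge density, summed over the lattice, never exceeds $Cl^{d-1}$. In one dimension, only a bounded number of particles is ever misplaced. The exponent is optimal, and the result allows arbitrary band crossings, flat bands, caustics and initial interband coherence. We also bound the error in currents and orbital correlations uniformly in time. By contrast, the original equation can make errors of order $l^d$, as we show in two explicit models.

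## I. Introduction

### A. Background and motivation

A cloud of lattice fermions of linear size $l$ expands on the ballistic time scale $t\sim l$. Cold-atom experiments can image such clouds site by site and follow them long after this time, so it is natural to ask how long a transport equation continues to predict their shape.

Building on the lattice Wigner function of Ref. [2], Mitscherling, Borgnia, Ahuja, Moore and Bulchandani [1] described multiband systems by a matrix-valued orbital Wigner function obeying

$$
\partial_t w=-i[h(k,t),w]-\tfrac12\sum_{a=1}^d\{\partial_{k_a}h(k,t),\partial_{x_a}w\}, \tag{1}
$$

where $h$ is the Bloch Hamiltonian. They derived Eq. (1) by dropping higher spatial derivatives and tested it numerically in one dimension. The dropped terms produce phases of order $t/l^2$, and phases of order $t/l^3$ remain even for a single band. No first-order equation can be expected to track the full Wigner function indefinitely.

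Existing rigorous results reflect this difficulty. Wigner measures describe the limit $l\to\infty$ at fixed $t/l$ [3]. Egorov theorems for isolated bands give error estimates on the same time scale [4,5], with extensions to times of order $l\log l$ [6]. These works allow inhomogeneous external fields, which we do not. Recent effective models for tight-binding wave packets also have error bounds that grow with time [7]. For chains, the complete series of gradient corrections is known [8].

In the opposite limit, $t\to\infty$ for a fixed state, position divided by time converges to the group velocity [9–11]. This weak limit does not control the density site by site or at intermediate times. Semiclassical limits uniform in time are known for the Hartree equation [12], but there the dispersion is quadratic and free streaming is exact.

The work closest in spirit to ours comes from optics [13] and harmonic analysis [14], where Wigner functions are redefined so that they travel exactly along rays. The general construction in Ref. [14] assumes a strictly convex dispersion surface, whereas no lattice band is strictly convex throughout the Brillouin zone.

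In this paper, we prove that the secular phases cancel from the charge density up to a surface term. The mechanism is an identity that converts the error in the phase into a total momentum derivative. We establish it for arbitrary band structures, with enough control near their singularities to obtain the optimal rate. To our knowledge, no such bound was previously known even for a single cosine band.

### B. Guide to results

In Sec. II we introduce the transport equation (7), solve it in closed form, and state the area law as Theorem 1. Section III contains the proof, whose central step is Lemma 2. In Sec. IV we show that the exponent is optimal and that Eq. (1) fails in flat-band models at $t\sim l^2$ and $t\sim l^3$. We then apply the theorem to driven chains. Section V discusses its limitations. Appendix A controls the singularities of the bands, and Appendix B shows that the initial states of Ref. [1] satisfy our assumptions.

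## II. A transport equation for all times

### A. Hamiltonian conventions

We consider the lattice $\mathbb Z^d$ with $M$ orbitals per cell, all assigned the position of their cell. We set $\hbar=1$ and write $\int_k=\int_{\rm BZ}d^dk/(2\pi)^d$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of time and of the scales $l$ and $r$ used below.

The Bloch Hamiltonian $h(k,t)$ is a Hermitian trigonometric polynomial in $k$. Its coefficients are piecewise continuous and periodic in $t$, with period $\tau$. A static Hamiltonian is periodic with any period. Let $U(k,t)$ solve $i\partial_tU=hU$ with $U(k,0)=1$, and write

$$
U(k,\tau)=\sum_m e^{-i\tau E_m(k)}P_m(k),\qquad v_m=\nabla E_m . \tag{2}
$$

The sum runs over distinct eigenvalues, so the projectors $P_m$ may have any rank. In the static case, with $\tau$ small, the $E_m$ are the energy bands.

The $E_m$ and $P_m$ are locally analytic outside a set of measure zero. Differentiating Eq. (2) gives

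$$
v_mP_m=\frac1\tau\int_0^\tau P_mU^\dagger(k,t)\,\nabla h(k,t)\,U(k,t)P_m\,dt, \tag{3}
$$

so the velocities are bounded.

### B. Orbital Wigner function and initial conditions

Let $\gamma_{R\alpha,R'\beta}=\langle\hat c^\dagger_{R'\beta}\hat c_{R\alpha}\rangle$ be the one-body density matrix. A Wigner function $w$ defines the matrix

$$
\mathrm{Op}(w)_{RR'}=\int_k e^{ik\cdot(R-R')}\,w\!\left(\tfrac{R+R'}2,k\right). \tag{4}
$$

We consider initial states such that

$$
w_0(x,k)=w_\infty(k)+f(x/l,k),\qquad \|\gamma(0)-\mathrm{Op}(w_0)\|_{\rm tr}\lesssim l^{d-1}. \tag{5}
$$

Here $l\ge1$, the background $w_\infty$ is bounded, and $f(X,k)$ is smooth, periodic in $k$ and Schwartz in $X$. The many-body state need not be Gaussian. Local equilibrium states, with or without an orbital phase texture, satisfy Eq. (5) by Appendix B.

Set $k_\pm=k\pm p/2$. The operator $\mathrm{Op}(e^{ip\cdot x}b(k))$ maps the plane wave at $k_-$ to the one at $k_+$, with matrix coefficient $b(k)$. Its exact evolution is therefore

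$$
e^{ip\cdot x}b(k)\ \longmapsto\ e^{ip\cdot x}\,U(k_+,t)\,b(k)\,U^\dagger(k_-,t). \tag{6}
$$

### C. Transport equation and its solution

We replace $\nabla h$ in Eq. (1) by its conserved part:

$$
\partial_tw=-i[h,w]-\tfrac12\sum_{a=1}^d\{V_a,\partial_{x_a}w\},\qquad
V(k,t)=U(k,t)\Big(\sum_m v_mP_m\Big)U^\dagger(k,t). \tag{7}
$$

The matrix $V$ is periodic in time and is computed from a single period. In the variable $U^\dagger wU$, the blocks of Eq. (7) decouple. With $\bar v_{mn}=(v_m+v_n)/2$, the solution is

$$
w(x,k,t)=\sum_{m,n}U(k,t)P_m\,w_0(x-\bar v_{mn}t,k)\,P_nU^\dagger(k,t). \tag{8}
$$

For static Hamiltonians, this formula appears in Ref. [1] as the special case of vanishing Berry connection. Its diagonal blocks obey the collisionless Boltzmann or Floquet–Boltzmann equation [15]. Our contribution is the proof that it is accurate for all times, whatever the Berry connection.

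For a fixed lattice vector $\rho$, Eq. (8) predicts the correlator $\gamma_{R+\rho,R}(t)$ and the charge density $n(R,t)=\operatorname{Tr}\gamma_{RR}(t)$ to be

$$
\gamma^{\rm W}_{R+\rho,R}(t)=\int_ke^{ik\cdot\rho}\,w(R+\rho/2,k,t),\qquad
n_{\rm W}(R,t)=\sum_m\int_k\operatorname{Tr}\big[P_m\,w_0(R-v_mt,k)\big]. \tag{9}
$$

Local currents, energy densities and orbital coherences are finite combinations of such correlators.

### D. The area law

Interband correlations are sensitive to momenta at which two bands have nearly equal velocities. Let $\Omega(r)$ be the volume of the set of $k$ for which some pair of bands satisfies

$$
0<|v_m-v_n|\le r\big(\|\nabla^2E_m\|+\|\nabla^2E_n\|\big), \tag{10}
$$

with $\|\cdot\|$ the Hilbert–Schmidt norm.

**Theorem 1.** *For every Hamiltonian of Sec. II A and all initial states satisfying Eq. (5), the following bounds hold.*

*(a) The charge density obeys*

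$$
\sup_{t\ge0}\ \sum_{R\in\mathbb Z^d}\big|n(R,t)-n_{\rm W}(R,t)\big|\le C\,l^{d-1}. \tag{11}
$$

*(b) There is a $\kappa\in(0,1]$ such that $\Omega(r)\lesssim r^\kappa$. For any such $\kappa$ and any $\rho$,*

$$
\sup_{t\ge0}\ \sum_{R\in\mathbb Z^d}\big\|\gamma_{R+\rho,R}(t)-\gamma^{\rm W}_{R+\rho,R}(t)\big\|\le C\,l^{d-\kappa}. \tag{12}
$$

*(c) If $f(X,k)$ commutes with $U(k,\tau)$, then Eq. (12) holds with $\kappa=1$, regardless of $\Omega$.*

*The constants depend on $h$, $f$, $\rho$ and the constant in Eq. (5), but not on $l$.*

The disturbance involves of order $l^d$ particles, so Eq. (11) is a relative error $O(1/l)$ in the whole profile, however dilute it has become. Part (c) covers local equilibrium in every static model.

Part (b) gives $\kappa=1$ whenever the bands can be labeled analytically near every $k$ and each nonconstant difference $E_m-E_n$ has only nondegenerate critical points. In that case $\Omega(r)\lesssim r^d$.

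## III. Derivation of the area law

### A. General considerations

Consider one band and write $E_\pm=E(k_\pm)$ and $v_\pm=v(k_\pm)$. The exact phase $t(E_+-E_-)$ and the transport phase $t\,p\cdot v(k)$ are the endpoints of the family

$$
tF_s(k,p)=\frac ts\big[E(k+sp/2)-E(k-sp/2)\big],\qquad 0\le s\le1. \tag{13}
$$

Differentiating $e^{-itF_s}$ with respect to $s$ produces a factor of $t$. If $\partial_sF_s=\xi_s\cdot\nabla_kF_s$ for some vector field $\xi_s$, an integration by parts in $k$ removes this factor. This is Moser's homotopy method [16].

The difficulty is to construct a small $\xi_s$ when the Hessian of $E$ is nearly or identically singular, and when bands cross. We do so on balls adapted to the band structure.

### B. A regularity scale for the bands

Fix a basis $T_a$ of the Hermitian matrices. Let $\mathcal F$ be the following finite list of functions:

- the components of all differences $v_m-v_n$;
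- all minors, of every size, of the Hessians $\nabla^2E_m$;
- the functions $\operatorname{Tr}(T_aP_m)$ and their first derivatives.

Call a holomorphic function $F$ *steady* on a ball if either $F\equiv0$ there, or $F$ has no zeros and $|F(z)/F(z')-1|\le1/10$ for all $z,z'$ in the ball.

**Lemma 1.** *There is a 1-Lipschitz function $\sigma:\mathrm{BZ}\to[0,1]$ with the following properties.*

1. *On the complex ball $B(k,\sigma(k))$, the $E_m$ and $P_m$ are holomorphic and every function in $\mathcal F$ is steady.*
2. *The set $\{\sigma<\delta\}$ has volume $\lesssim\delta$, uniformly in $\delta>0$.*

*Moreover, $\int_k\sum_m\|\nabla P_m\|<\infty$, and $\Omega(r)\lesssim r^\kappa$ for some $\kappa>0$.*

The proof is in Appendix A. Steadiness is a relative condition, so it allows a minor to be arbitrarily small.

### C. The division identity

**Lemma 2.** *Let $E$ be holomorphic on $B(k_0,\sigma)$, and suppose that every minor of its Hessian is steady there. Then there is a holomorphic vector field $\xi(k,p)$, defined for $|k-k_0|,|p|<c_1\sigma$, such that*

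$$
\tfrac12\,p\cdot(v_++v_-)-(E_+-E_-)=\xi\cdot(v_+-v_-),\qquad |\xi|\le C\frac{|p|^2}{\sigma}. \tag{14}
$$

*The constants $c_1>0$ and $C$ depend only on $d$.*

For example, $E=k^3$ gives $\xi=p^2/12k$, which diverges at the inflection point.

*Proof.* By rescaling, assume $\sigma=1$. Dot products are bilinear throughout.

*Step 1: factorization.* Perform Gaussian elimination with complete pivoting on the Hessian $H$ at $k_0$. After permuting rows and columns,

$$
H=L\,\mathrm{diag}(\pi_1,\dots,\pi_{d'},0,\dots,0)\,L',\qquad d'=\operatorname{rank}H(k_0).
$$

The matrices $L$ and $L'$ are unit lower and upper triangular, with entries of modulus at most one at $k_0$. The last $d-d'$ columns of $L$ and rows of $L'$ are those of the identity.

The pivots $\pi_j$ and the nontrivial entries of $L$ and $L'$ are ratios of minors, whose denominators are nonzero at $k_0$. Minors of size $d'+1$ vanish at $k_0$, and hence everywhere by steadiness. The factorization therefore extends holomorphically to the ball. There the entries of $L$ and $L'$ have modulus less than 2, and $|\pi_j/\pi_j(k_0)-1|<1/4$.

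Undoing the permutations, we obtain holomorphic vector fields $X_j$ and $A_j$ with

$$
HX_j=\pi_jA_j,
$$

where $\pi_j=0$ for $j>d'$. The matrix with columns $X_j$ is bounded and has a bounded inverse. The matrix with columns $A_j$ is $L$, up to a fixed row permutation.

*Step 2: a path from $k_-$ to $k_+$.* Starting at $k_-$, follow the flows of $X_1,\dots,X_d$ in turn, for complex times $s_1,\dots,s_d$. At $s=0$, the derivative of the endpoint with respect to $s$ is the matrix $(X_j)$. Its second derivatives are bounded by Cauchy's estimates.

By the inverse function theorem, the endpoint equals $k_+$ for holomorphic functions $s_j(k,p)=O(|p|)$, provided $|k-k_0|$ and $|p|$ are less than a constant depending only on $d$. This gives a path of length $O(|p|)$ with legs $z_j(u)$, $0\le u\le1$. On leg $j$,

$$
dv=s_j\pi_jA_j\,du .
$$

For $j\le d'$, define

$$
a_j=s_j\int_0^1\pi_j(z_j)\,du,\qquad
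\langle\phi\rangle_j=\frac{\int_0^1\phi(z_j)\,\pi_j(z_j)\,du}{\int_0^1\pi_j(z_j)\,du}.
$$

Since $\pi_j$ is nearly constant, $\langle\phi\rangle_j$ is holomorphic in $(k,p)$ and bounded by $2\sup|\phi|$. For $j>d'$, set $a_j=0$ and use the unweighted average.

*Step 3: division.* Adding the increments of $v$ gives

$$
v_+-v_-=\mathsf M a,
$$

where $\mathsf M$ has columns $\langle A_j\rangle_j$. Averaging preserves the zeros and the unit diagonal of $L$. Thus $\mathsf M$ is a row permutation of a bounded unit triangular matrix, and $\mathsf M^{-1}$ is bounded.

Integration by parts shows that the left side of Eq. (14) equals

$$
\int_{\rm path}(z-k)\cdot dv=\sum_j\theta_ja_j,\qquad \theta_j=\big\langle(z-k)\cdot A_j\big\rangle_j=O(|p|).
$$

Hence $\xi=(\mathsf M^{-1})^T\theta$ solves the identity, with $\xi=O(|p|)$.

Finally, both $v_+-v_-$ and the left side of Eq. (14) are odd in $p$. We may therefore replace $\xi$ by its even part. This is bounded, holomorphic, even and zero at $p=0$, so it is $O(|p|^2)$ by Cauchy's estimates. ∎

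### D. Stability in $L^1$

Fix a wavenumber $0<r\le1$ and define

$$
I[a](y)=\int_k\int\frac{d^dp}{(2\pi)^d}\,e^{ip\cdot y}a(k,p).
$$

We say that $a$ has *size $A$ at scale $\varrho\ge r$* if it is supported in $|p|\le2r$ and

$$
|\partial_k^\alpha\partial_p^\beta a|\lesssim A\,\varrho^{-|\alpha|}r^{-|\beta|}.
$$

The number of derivatives needed below depends only on $d$.

**Lemma 3.** *Let $a$ have size $A$ at scale $r$, with support in $k$ covered by $\mathcal N$ cubes of side $r$. For any measurable $|u_1|,|u_2|\le1$ and any $0<s\le1$,*

$$
\big\|I\big[a\,u_1(k+sp/2)\,u_2(k-sp/2)\big]\big\|_{L^1(\mathbb R^d)}\lesssim A\,\mathcal Nr^d. \tag{15}
$$

*Proof.* First let $s=1$. A partition of unity reduces the claim to $\mathcal N=1$. In the variables $k_\pm$, expand $a$ in a Fourier series on a box of side $O(r)$. This writes it as a sum of terms $c\,\phi_1(k_+)\phi_2(k_-)$, where $\sum|c|\lesssim A$ and each $\phi_i$ is bounded by one and supported in a cube of side $O(r)$.

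Each term contributes a product of the Fourier transforms of $\phi_1u_1$ and $\phi_2u_2$. By the Cauchy–Schwarz inequality and Plancherel's theorem, this product has $L^1$ norm $\lesssim r^d$.

For $s<1$, the substitution $p'=sp$, $y'=y/s$ preserves the $L^1$ norm. It replaces $r$ by $sr$ and $\mathcal N$ by $O(\mathcal Ns^{-d})$, which leaves the bound unchanged. ∎

Let $\chi$ be a smooth cutoff equal to one for $|p|\le1$ and supported in $|p|\le2$. Free streaming satisfies the simpler bound

$$
\big\|I\big[c(k)\,\chi(p/r)\,e^{-ip\cdot u(k)}\big]\big\|_{L^1}\lesssim\int_k|c| \tag{16}
$$

for any real displacement $u(k)$. Indeed, at each $k$ the $p$ integral is a translate of $r^d\check\chi(ry)$, where $\check\chi$ is the inverse Fourier transform of $\chi$. Changing $u$ by a bounded amount changes $I$ by $O(r\int_k|c|)$ in $L^1$.

### E. The error at one length scale

For smooth periodic matrix functions $b(k)$ and $q(k)$, Eqs. (6) and (8) lead to the error kernel

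$$
D_b=I\Big[\chi(p/r)\operatorname{Tr}q\Big(U(k_+,t)\,b\,U^\dagger(k_-,t)-\sum_{m,n}e^{-itp\cdot\bar v_{mn}}UP_m\,b\,P_nU^\dagger\Big)\Big]. \tag{17}
$$

Suppressed arguments are $k$ and $t$.

**Proposition 1.** *For fixed $q$, there are constants $K$ and $N$ such that, for all $t\ge0$,*

$$
\|D_b\|_{L^1}\lesssim\|b\|_{C^N}\big[r+\Omega(2Kr)\big]. \tag{18}
$$

*The term $\Omega$ is absent if $q=1$ or if $b$ commutes with $U(k,\tau)$.*

*Proof.* Normalize $\|b\|_{C^N}=1$. Write $t=t_0+t_1$, with $t_0$ a multiple of $\tau$ and $0\le t_1<\tau$. Then

$$
U(k,t)=\sum_me^{-it_0E_m(k)}\,U(k,t_1)P_m(k).
$$

Since the velocities are bounded, replacing $t$ by $t_0$ in $e^{-itp\cdot\bar v_{mn}}$ costs $O(r)$.

*Step 1: partition of the Brillouin zone.* Because $\sigma$ is Lipschitz, the set $\{\sigma>0\}$ has a partition of unity $\{\chi_\nu\}$ with the following properties [17, Theorem 1.4.10]. Each $\chi_\nu$ is supported in a ball $B(k_\nu,c\sigma_\nu)$, where $\sigma_\nu=\sigma(k_\nu)$ and $c<\min(c_1/2,1/4)$ is fixed. These balls have bounded overlap, and $|\partial^\alpha\chi_\nu|\lesssim\sigma_\nu^{-|\alpha|}$.

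Call $\nu$ *good* if $\sigma_\nu\ge Kr$, where $K$ is a large constant. Lemma 1 gives

$$
\sum_{\nu\ \rm good}\sigma_\nu^d\Big(\frac r{\sigma_\nu}\Big)^2\lesssim r^2\int_{\sigma>r}\frac{d^dk}{\sigma(k)^2}\lesssim r. \tag{19}
$$

The remainder $1-\sum_{\nu\ \rm good}\chi_\nu$ is smooth at scale $r$ and supported in $\{\sigma\le2Kr\}$. The cubes of side $r$ that meet its support have total volume $O(r)$, again by Lemma 1.

On this remainder, we apply Lemma 3 to the first term of Eq. (17), taking $u_1$ and $u_2$ to be matrix elements of $U$ and $U^\dagger$. We apply Eq. (16) to the second term. Both contribute $O(r)$.

*Step 2: freezing the projectors.* On a good ball, the first term of Eq. (17) is a sum over $m,n$ with amplitudes

$$
a_{mn}(k,p)=\operatorname{Tr}\big[q(k)\,U(k_+,t_1)P_m(k_+)\,b(k)\,P_n(k_-)U^\dagger(k_-,t_1)\big].
$$

Let $W_\nu=1+\sum_m\|\nabla P_m(k_\nu)\|$. Steadiness gives $\|P_m\|\lesssim1$ and $\|\nabla P_m\|\lesssim W_\nu$ on $B(k_\nu,\sigma_\nu)$. By Cauchy's estimates,

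$$
\chi_\nu(k)\,\chi(p/r)\,\big[a_{mn}(k,p)-a_{mn}(k,0)\big]
$$

has size $rW_\nu$ at scale $\sigma_\nu$. By Lemmas 3 and 1, replacing $a_{mn}(k,p)$ by $a_{mn}(k,0)$ costs a total of

$$
r\sum_\nu\sigma_\nu^dW_\nu\lesssim r\int_k\Big(1+\sum_m\|\nabla P_m\|\Big)\lesssim r .
$$

It remains to bound $I[a(e^{-it_0\Phi_1}-e^{-it_0\Phi_0})]$ for each $\nu,m,n$. Here $a=\chi_\nu(k)\chi(p/r)a_{mn}(k,0)$ has size one at scale $\sigma_\nu$, and

$$
\Phi_1=E_m(k_+)-E_n(k_-),\qquad \Phi_0=E_m(k)-E_n(k)+p\cdot\bar v_{mn}(k).
$$

If $q=1$, or if $b$ commutes with $U(k,\tau)$, then $a_{mn}(k,0)=0$ for $m\ne n$. In those cases Step 4 is unnecessary.

*Step 3: equal velocities.* Suppose that $v_m\equiv v_n$ on the ball, as happens when $m=n$. Up to a common constant, $\Phi_1$ and $\Phi_0$ are the phases $F_1$ and $F_0$ of Eq. (13), with $E=E_m$.

The derivative $\partial_sF_s$ equals $s^{-2}$ times the left side of Eq. (14), evaluated at $(k,sp)$. Likewise, $\nabla_kF_s$ equals $s^{-1}(v_+-v_-)$ at that point. Lemma 2 therefore gives

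$$
\partial_sF_s=\xi_s\cdot\nabla_kF_s,\qquad \xi_s(k,p)=\frac{\xi(k,sp)}s .
$$

Integrating by parts in $k$, we obtain

$$
\partial_sI\big[a\,e^{-it_0F_s}\big]=-I\big[\nabla_k\!\cdot(a\,\xi_s)\,e^{-it_0F_s}\big]. \tag{20}
$$

Time now appears only in the phase. By Eq. (14) and Cauchy's estimates, $\nabla_k\cdot(a\xi_s)$ has size $(r/\sigma_\nu)^2$ at scale $\sigma_\nu$, uniformly in $s$.

The phase factor has the product form required by Lemma 3, with $u_1=\bar u_2=e^{-it_0E/s}$. Integrating Eq. (20) over $s$ thus gives an $L^1$ error $\lesssim\sigma_\nu^d(r/\sigma_\nu)^2$. These errors sum to $O(r)$ by Eq. (19).

*Step 4: unequal velocities.* Otherwise, put $G=E_m-E_n$ and $S=(E_m+E_n)/2$, and define

$$
g=|\nabla G(k_\nu)|>0,\qquad \Lambda=\|\nabla^2E_m(k_\nu)\|+\|\nabla^2E_n(k_\nu)\| .
$$

If $g\le Kr\Lambda$, steadiness places the real ball inside the set defining $\Omega(2Kr)$. Lemma 3 and Eq. (16) bound the two terms separately by $O(\sigma_\nu^d)$. Such balls contribute $O(\Omega(2Kr))$ in total.

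Suppose instead that $g>Kr\Lambda$. We have

$$
\Phi_1=\tfrac12(G_++G_-)+S_+-S_-,\qquad \Phi_0=G+p\cdot\nabla S .
$$

For complex $|k-k_\nu|<\sigma_\nu/2$ and $|p|<4r$, steadiness and Cauchy's estimates give

$$
|\Phi_1-\Phi_0|\lesssim\frac{r^2g+r^3\Lambda}{\sigma_\nu}\lesssim\frac{r^2g}{\sigma_\nu}.
$$

Let $\Phi_s=\Phi_0+s(\Phi_1-\Phi_0)$ and

$$
\psi_s=\frac{\Phi_s-G(k_\nu)-p\cdot\nabla S(k_\nu)}{g\sigma_\nu}.
$$

This function is bounded on the same complex domain. On the support of $a$, it therefore has bounded derivatives in $k'=(k-k_\nu)/\sigma_\nu$ and $p'=p/r$.

Choose a coordinate $j$ with $|\partial_jG(k_\nu)|\ge g/\sqrt d$. Since $\partial_{k_j}\Phi_s=\partial_jG+O(g/K)$, the derivative $|\partial_{k'_j}\psi_s|$ is bounded below when $K$ is large.

Set $\lambda=t_0g\sigma_\nu$ and $y'=r\,(y-t_0\nabla S(k_\nu))$. Then

$$
\big|\partial_sI[a\,e^{-it_0\Phi_s}]\big|=\sigma_\nu^dr^d\Big(\frac r{\sigma_\nu}\Big)^2\lambda\,\left|\iint e^{ip'\cdot y'-i\lambda\psi_s}\,\tilde a\;dk'dp'\right|,
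$$

where $\tilde a$ has bounded support and bounded derivatives.

Integrating by parts $d+1$ times in $p'$ gives decay in $y'$ at the cost of a factor $(1+\lambda)^{d+1}$. Integrating by parts $d+2$ times in $k'_j$ gains $(1+\lambda)^{-d-2}$. The double integral is therefore $\lesssim(1+|y'|)^{-d-1}(1+\lambda)^{-1}$. The $L^1$ error is again $\lesssim\sigma_\nu^d(r/\sigma_\nu)^2$, and Eq. (19) completes the proof. ∎

### F. Proof of Theorem 1

The background $w_\infty$ evolves identically under Eqs. (6) and (8). Unitary evolution conserves the trace norm, and

$$
\sum_R\|\delta\gamma_{R+\rho,R}\|\lesssim\|\delta\gamma\|_{\rm tr}
$$

for any matrix $\delta\gamma$. By Eq. (5), it suffices to evolve $\mathrm{Op}(f(x/l,k))$.

Decompose $f=\sum_{j\ge0}f_j$ into smooth dyadic frequency bands in $X$, with $f_j$ having frequencies at most $2^j$. Every Schwartz seminorm of $f_j$ is $O(2^{-Aj})$ for any $A$. If $f$ commutes with $U(k,\tau)$, so does each $f_j$.

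The sum of the pieces with $2^j>l$ has seminorms smaller than any power of $1/l$. The same is true of its contribution to the lattice sum of Eq. (9). It is also true of the trace norm of its quantization, which is at most the sum of the moduli of the matrix elements. We may discard these pieces.

For $2^j\le l$, set $r=2^j/l$. Then $f_j(x/l,k)$ is unchanged by convolution with $r^d\check\chi(rx)$. Its contribution to the error in $\int_k\operatorname{Tr}(qw)$ is thus

$$
\mathcal E_j(x)=\int d^dx'\,D_{b_{x'}}(x-x'),\qquad b_{x'}(k)=f_j(x'/l,k).
$$

Proposition 1 gives

$$
\|\mathcal E_j\|_{L^1}\lesssim l^d\,2^{-Aj}\big[2^j/l+\Omega(2^{j+1}K/l)\big]. \tag{21}
$$

The function $\mathcal E_j$ has frequencies at most one, so $\mathcal E_j=\mathcal E_j*\check\chi$. Its absolute sum over any translate of $\mathbb Z^d$ is therefore $\lesssim\|\mathcal E_j\|_{L^1}$.

Summing over $j$ with $q=1$ proves (a). Taking $q$ to be $e^{ik\cdot\rho}$ times a matrix unit proves (b) and (c). ∎

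## IV. Comparison with ballistic-scale transport theory

The lower bounds in this section use $\sum_R|\delta n(R)|\ge|\sum_Re^{-ip\cdot R}\delta n(R)|$, with $p=\zeta/l$ along the first axis and $\zeta>0$ fixed. By Poisson summation, the right side equals the continuum Fourier transform up to errors smaller than any power of $1/l$, uniformly in time.

### A. Optimality of the area law

Take $h=-2\sum_a\cos k_a$ and a product state with occupations $f(R/l)\in[0,1]$. Equations (1) and (7) both reduce to the Boltzmann equation. The Fourier transform of the density error is

$$
l^d\hat f(\zeta e_1)\big[J_0\big(4t\sin\tfrac p2\big)-J_0(2tp)\big].
$$

At $t\simeq12\pi/p^3$, the two arguments are approximately $24\pi/p^2$ and differ by $\pi+o(1)$. Recall that $J_0(z)=\sqrt{2/\pi z}\,\cos(z-\pi/4)+O(z^{-3/2})$. Shifting $t$ by $O(1/p)$ makes the two cosines equal to $\pm1+o(1)$, with opposite signs. Hence

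$$
\liminf_{l\to\infty}\ l^{1-d}\sup_t\sum_R|n-n_{\rm W}|\ \ge\ \frac{\zeta\,|\hat f(\zeta e_1)|}{\sqrt3\,\pi}. \tag{22}
$$

The exponent in Eq. (11) cannot be improved, even for a single band.

### B. Spurious transport in flat bands

In Fourier space, Eq. (1) replaces $h(k_\pm)$ in Eq. (6) by the Hermitian matrices $h\pm p\cdot\nabla h/2$. By Duhamel's formula, its pointwise error is $O(t/l^2)$. The following chains show that this error can accumulate.

*Orbital occupations.* Take the dimerized Su–Schrieffer–Heeger Hamiltonian $h=\sigma_x\cos k+\sigma_y\sin k$ used in Ref. [1], with $w_0=f(x/l)|A\rangle\langle A|$ and $0\le f\le1$. The exact occupation of orbital $A$ is $f(R/l)\cos^2t$, which Eq. (7) reproduces exactly.

The matrices $h\pm p\,h'/2$ are off-diagonal and square to $1+p^2/4$. Equation (1) therefore multiplies each Fourier mode of the occupation by

$$
\cos^2\!\big(t\sqrt{1+p^2/4}\big).
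$$

Choose $t\in\pi/2+\pi\mathbb N$ with $t/l^2\to T$. The true occupation vanishes, while this multiplier tends to $\sin^2(T\zeta^2/8)$. The summed error is at least of order $l$.

*Charge density.* Take the sawtooth chain

$$
h=\begin{pmatrix}1&1+e^{-ik}\\1+e^{ik}&2+2\cos k\end{pmatrix},
$$

whose bands are $0$ and $E=3+2\cos k$. Let $w_0=\frac12+f(x/l)P_0(k)$, where $P_0$ projects onto the flat band and $f$ is small. By Theorem 1, the charge profile stays fixed forever, up to a summed error $O(1)$.

The matrix $h+uh'$ has trace $E+uE'$ and determinant $-u^2$. Its small eigenvalue is

$$
-\frac{u^2}E+\frac{u^3E'}{E^2}+O(u^4),
$$

and the corresponding projector tends to $P_0$ as $u\to0$. Setting $u=\pm p/2$ and $t=Tl^3$, we find that Eq. (1) multiplies each Fourier mode of the excess charge by

$$
\int_k\exp\Big(-\frac{iT\zeta^3E'}{4E^2}\Big)+o(1).
$$

For $T>0$ the integral has modulus less than one. Thus Eq. (1) moves a finite fraction of a charge distribution that is in fact at rest.

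### C. Application to time-dependent Hamiltonians

By Eqs. (9) and (11), the charge density depends only on the initial populations of the Floquet bands, up to a surface term. Coherence between orbitals affects it through those populations.

This applies to the driven Rice–Mele pump of Ref. [1] at any fixed period and nonzero temperature. The excess charge streams with the quasienergy velocities, in agreement with the Floquet description of pumping [18], and the error remains $O(1)$ after arbitrarily many cycles.

It also applies to the stroboscopically driven flat-band chain of Ref. [1], whose quasienergies satisfy

$$
\cos(\tau E)=\cos^2(\tau/2)-\sin^2(\tau/2)\cos k .
$$

These bands touch at $k=\pi$, which the theorem permits. A uniform electric field $\mathbf E$ is covered as well, provided $e\mathbf E\tau$ is a reciprocal-lattice vector, since $h(k-e\mathbf Et)$ is then periodic.

## V. Discussion

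We have shown that a first-order, exactly solvable Wigner equation describes the charge density of any finite-range static or Floquet crystal for all times, with an optimal error of surface order. Band crossings and caustics affect a fraction $O(1/l)$ of the Brillouin zone. Elsewhere, the growing phase errors reduce to momentum derivatives.

The result has several limitations. It concerns local observables, and the Wigner function at fixed $k$ can become inaccurate. For $t\ll l$, the pointwise bound $O(t/l^2)$ for Eq. (1) is better than the relative accuracy $O(1/l)$ of Eq. (7). Our constants are not explicit, and we do not claim that they are uniform in the adiabatic limit. We have not determined the best exponent in Eq. (12) when bands are nearly parallel and the state has interband coherence.

Aperiodic drives, traps, disorder and interactions lie outside the proof. Since Lemma 2 needs only local analytic information about the dispersion, it may also be useful in some of these settings.

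## Appendix A: Proof of Lemma 1

Let $\mathcal O$ be the ring of entire, $2\pi$-periodic functions of $k$. The entries of $U(k,\tau)$ belong to $\mathcal O$, by the Dyson series. In this appendix $0<\delta\le1$, and constants do not depend on $\delta$.

### 1. Algebraic structure

Let $Q(z,k)$ be the monic square-free part of the characteristic polynomial of $U(k,\tau)$, over the fraction field of $\mathcal O$. Choose a nonzero $\Delta\in\mathcal O$ that vanishes wherever a denominator of $Q$ or the discriminant of $Q$ vanishes.

On a ball centered at a real point and free of zeros of $\Delta$, the roots $z_m=e^{-i\tau E_m}$ are distinct, nonzero and holomorphic. Moreover,

$$
P_m=\prod_{n\ne m}\frac{U(k,\tau)-z_n}{z_m-z_n},\qquad
\nabla z_m=-\frac{\nabla_kQ}{\partial_zQ}\Big|_{z=z_m},\qquad v_m=\frac{i\nabla z_m}{\tau z_m}.
$$

Every $F\in\mathcal F$ is thus a rational expression in the roots, with coefficients in the fraction field.

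Multiply $Y-F$ over all $F\in\mathcal F$ and all labelings of the roots. The resulting polynomial in $Y$ is symmetric in the roots, so its coefficients lie in the fraction field. Clearing denominators and removing powers of $Y$ gives one equation

$$
\sum_{j=0}^Jc_j(k)\,Y^j=0,\qquad c_j\in\mathcal O,\quad c_0c_J\not\equiv0, \tag{A1}
$$

that is satisfied by every branch of every $F\in\mathcal F$ that is not identically zero.

Define $\sigma(k)$ as the supremum of the radii, at most one, of complex balls centered at $k$ on which $\Delta\neq0$ and all of $\mathcal F$ is steady. Set $\sigma(k)=0$ if there is no such ball. These conditions pass to sub-balls, so $\sigma$ is 1-Lipschitz and property 1 holds.

### 2. Single-valued functions

For any $\phi\in\mathcal O$, we claim that

$$
\operatorname{vol}\{k\in\mathrm{BZ}:|\phi|<\delta|\nabla\phi|\}\lesssim\delta. \tag{A2}
$$

Assume $\phi\not\equiv0$. At any real point, choose $d$ independent real directions $e$ along which the lowest-order Taylor term of $\phi$ is nonzero. By the Weierstrass preparation theorem [17, Theorem 7.5.1], $\phi$ is locally a nonvanishing holomorphic function times a monic polynomial in the coordinate $u$ along $e$. Therefore

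$$
|\partial_e\phi/\phi|\le C+\sum_i|u-u_i|^{-1},
$$

with a bounded number of roots $u_i$, which depend on the transverse coordinates. On each line, the right side exceeds a fixed multiple of $1/\delta$ only on a set of length $O(\delta)$. Fubini's theorem and compactness give Eq. (A2).

Now let $\phi\in\mathcal O$ be nonzero. By compactness, there is an $N\ge1$ such that $\max_{|\alpha|\le N}|\partial^\alpha\phi|$ is bounded below on the Brillouin zone. Apply Eq. (A2) to all derivatives of order less than $N$. Outside a set of volume $O(\delta)$, we obtain

$$
|\partial^\alpha\phi(k)|\le\delta^{-|\alpha|}|\phi(k)|\quad(|\alpha|\le N),\qquad\text{and hence}\qquad|\phi(k)|\gtrsim\delta^N .
$$

Taylor's theorem to order $N$ then gives, for $0<\eta\le1$,

$$
|\phi(z)/\phi(k)-1|\le C\eta\qquad\text{when }|z-k|\le\eta\delta. \tag{A3}
$$

We apply this to $\Delta$ and to all nonzero $c_j$, with a common $N$ and a common exceptional set.

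### 3. Multivalued functions

We use a relative perturbation bound for roots, of the kind due to Ostrowski [19]. Fix $k$ outside the exceptional set, and let $y_1,\dots,y_J$ be the roots of Eq. (A1) at $k$. They are all nonzero.

Let $Y=F(z)$, where $F\not\equiv0$ and $|z-k|\le\eta\delta$. Equations (A1) and (A3) give

$$
|c_J(k)|\prod_i|Y-y_i|\le C\eta\sum_j|c_j(k)||Y|^j\le C\eta\,|c_J(k)|\prod_i\big(|Y|+|y_i|\big).
$$

Thus $Y/y_i=1+O(\eta^{1/J})$ for some $i$. The image of the ball under $F$ is connected and lies in a union of $J$ such neighborhoods. It follows that $F(z)/F(z')=1+O(\eta^{1/J})$ throughout the ball.

For a sufficiently small fixed $\eta$, all of $\mathcal F$ is therefore steady, and $\sigma(k)\ge\eta\delta$. This proves property 2.

Since the $c_j$ are bounded and $|c_0|,|c_J|\gtrsim\delta^N$, the roots also satisfy $\delta^N\lesssim|y_i|\lesssim\delta^{-N}$. Outside the exceptional set, every nonzero velocity difference is then $\gtrsim\delta^N$ and every Hessian is $\lesssim\delta^{-N}$. Taking $\delta$ to be a large multiple of $r^{1/2N}$ gives $\Omega(r)\lesssim r^{1/2N}$.

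### 4. Variation of the projectors

Let $Z=\{\sigma=0\}$. Its $\delta$-neighborhood lies in $\{\sigma<\delta\}$ and has volume $O(\delta)$.

For each line $\ell$ parallel to a fixed coordinate axis, let $\mathcal N_\ell$ be the number of points of $Z$ on $\ell$. Fubini's theorem and Fatou's lemma, applied as $\delta\to0$, show that $\mathcal N_\ell$ is integrable over the transverse coordinates.

Between these points the projectors can be labeled analytically. Each real function $\operatorname{Tr}(T_aP_m)$ is bounded there, and it is monotone because its derivative is steady. Its variation along $\ell$ is therefore $\lesssim1+\mathcal N_\ell$. Integrating over lines and summing over axes gives $\int_k\sum_m\|\nabla P_m\|<\infty$. ∎

## Appendix B: Local equilibrium states

The states of Ref. [1] are Gaussian, with $\gamma(0)=(1+e^{\hat\Theta})^{-1}$. Here $\hat\Theta$ is a Hermitian, finite-range discretization of

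$$
\Theta(X,k)=\beta(X)\big[e^{i\varphi(X)}h(k,0)e^{-i\varphi(X)}-\mu(X)\big],\qquad X=x/l .
$$

The inverse temperature $\beta$, the chemical potential $\mu$ and the diagonal phase matrix $\varphi$ are each a constant plus a Schwartz function. In each matrix element of $\hat\Theta$, they are evaluated within a bounded distance of the sites involved. We show that Eq. (5) holds with $w_0=(1+e^\Theta)^{-1}$, by a standard resolvent argument.

The spectra of $\hat\Theta$ and $\Theta$ lie in a fixed real interval. Let $z$ run over a contour at distance one from this interval, which encloses no pole of $(1+e^z)^{-1}$. Put $Y_z=(z-\Theta)^{-1}$.

Consider the $(R,R')$ element of $(z-\hat\Theta)\,\mathrm{Op}(Y_z)$. If every slowly varying argument is replaced by $(R+R')/2l$, it becomes exactly $\delta_{RR'}$. The $X$ derivatives of $\Theta$ and $Y_z$ are Schwartz, and the Fourier coefficients of $Y_z$ decay rapidly. Hence

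$$
(z-\hat\Theta)\,\mathrm{Op}(Y_z)=1+\mathcal R_z,\qquad
\|(\mathcal R_z)_{RR'}\|\lesssim\frac{1}{l\,(1+|R-R'|)^{d+1}\,(1+|R|/l)^{d+1}} .
$$

Summing the matrix elements gives $\|\mathcal R_z\|_{\rm tr}\lesssim l^{d-1}$. Since

$$
(z-\hat\Theta)^{-1}-\mathrm{Op}(Y_z)=-(z-\hat\Theta)^{-1}\mathcal R_z
$$

and $\|(z-\hat\Theta)^{-1}\|\le1$, integration against $(1+e^z)^{-1}$ around the contour proves Eq. (5).

## References

[1] J. Mitscherling, D. S. Borgnia, S. Ahuja, J. E. Moore and V. B. Bulchandani, *Orbital Wigner functions and quantum transport in multiband systems*, arXiv:2502.14026.

[2] M. Hinarejos, A. Pérez and M. C. Bañuls, New J. Phys. **14**, 103009 (2012).

[3] P. Gérard, P. A. Markowich, N. J. Mauser and F. Poupaud, Commun. Pure Appl. Math. **50**, 323 (1997).

[4] G. Panati, H. Spohn and S. Teufel, Commun. Math. Phys. **242**, 547 (2003).

[5] H.-M. Stiepan and S. Teufel, Commun. Math. Phys. **320**, 821 (2013).

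[6] M. Assal, *Long time semiclassical Egorov theorem for ℏ-pseudodifferential systems*, arXiv:1602.06856.

[7] G. Bal, P. Cazeaux, D. Massatt and S. Quinn, arXiv:2602.08073 and arXiv:2611.28328.

[8] M. Fagotti, Phys. Rev. B **96**, 220302 (2017); SciPost Phys. **8**, 048 (2020).

[9] J. Asch and A. Knauf, Nonlinearity **11**, 175 (1998).

[10] G. Grimmett, S. Janson and P. F. Scudo, Phys. Rev. E **69**, 026119 (2004).

[11] A. Boutet de Monvel and M. Sabri, *Ballistic transport in periodic and random media*, arXiv:2202.00940.

[12] M. Smith, *The semiclassical limit from Hartree to Vlasov at positive density: strong uniform-in-time convergence and scattering*, arXiv:2607.22490.

[13] J. C. Petruccelli and M. A. Alonso, J. Opt. Soc. Am. A **27**, 1194 (2010).

[14] J. Bennett, S. Gutiérrez, S. Nakamura and I. Oliveira, *A phase-space approach to weighted Fourier extension inequalities*, arXiv:2406.14886.

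[15] M. Genske and A. Rosch, Phys. Rev. A **92**, 062108 (2015).

[16] J. Moser, Trans. Am. Math. Soc. **120**, 286 (1965).

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

[18] T. Kitagawa, E. Berg, M. Rudner and E. Demler, Phys. Rev. B **82**, 235114 (2010).

[19] A. Ostrowski, Acta Math. **72**, 99 (1940).
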